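\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CS}{\mathscr{C}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\ADM}{\mathrm{ADM}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\hc}{\mathring{\mathrm{h}}}
\newcommand{\kst}{\mathrm{C}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}

\title[The Penrose Inequality under optimal decay]{A short proof of the Riemannian Penrose Inequality under optimal decay assumptions}
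\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Riemannian Penrose Inequality, including the case of equality, for $\CS^1_\tau$-Asymptotically Flat $3$-manifolds with $\tau>1/2$. This theorem is due to Benatti, Fogagnolo and Mazzieri. We compare the Hawking mass along the weak Inverse Mean Curvature Flow directly with the $\ADM$ mass, using neither potential theory nor rigidity estimates for nearly umbilical surfaces. The errors in the comparison are absorbed by the Euclidean Willmore deficit and by the Hawking mass itself. The main tool is an elementary oscillation estimate for the mean curvature, obtained by averaging Simon's monotonicity identity over its centre.
\end{abstract}
\maketitle

\noindent\underline{Keywords}: Penrose inequality, ADM mass, Hawking mass, inverse mean curvature flow, Willmore energy.

\section{Introduction}
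At a moment of time symmetry, an isolated gravitational system is described by an Asymptotically Flat $3$-manifold $(M,g)$ with nonnegative scalar curvature. Its total mass, as defined by Arnowitt, Deser and Misner \cite{ADM}, is
\begin{equation}\label{eq:adm}
 \ma_{\ADM}=\lim_{r\to+\infty}\frac{1}{16\pi}\int_{\{\abs{x}=r\}}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{\abs{x}}\dif\sigma_\delta ,
\end{equation}
where $\delta$ is the flat metric of a chart at infinity. Bartnik \cite{Bar} and Chru\'sciel \cite{Chr} showed that this limit, which may be $+\infty$, is independent of the chart in the class of $\CS^1_\tau$-Asymptotically Flat metrics with $\tau>1/2$ (see Definition~\ref{def:af}).

The mass is nonnegative by the theorem of Schoen and Yau \cite{SY}, and Penrose \cite{Pen} predicted a sharp lower bound for it in terms of the area of a horizon. Huisken and Ilmanen \cite{HI} proved this bound for each component of the horizon by means of the weak Inverse Mean Curvature Flow (IMCF). They assumed $\CS^1_1$-decay and $\mathrm{Ric}\geq-\kst\abs{x}^{-2}g$. Bray \cite{Bra} treated the total area, assuming the decay of two derivatives of the metric. Benatti, Fogagnolo and Mazzieri \cite[Theorem 1.1]{BFM} then showed that, for a single component, the decay that defines the mass is enough. Our purpose is to give a simpler proof of their theorem.

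\medskip
\noindent\emph{All ambient manifolds below are smooth and connected, and have exactly one end.}

\begin{theorem}[Riemannian Penrose Inequality]\label{thm:penrose}
Let $\tau>1/2$ and let $(M,g)$ be a complete $\CS^1_\tau$-Asymptotically Flat $3$-manifold with nonnegative scalar curvature, whose boundary is smooth, closed, minimal and outermost. Then every connected component $N$ of $\partial M$ satisfies
\begin{equation}\label{eq:penrose}
 \sqrt{\frac{\abs{N}}{16\pi}}\leq\ma_{\ADM}.
\end{equation}
Equality holds if and only if $\partial M=N$ and $(M,g)$ is isometric to the spatial Schwarzschild manifold
\[
 \bigg(\R^3\smallsetminus\{\abs{x}<\ma_{\ADM}/2\},\ \Big(1+\frac{\ma_{\ADM}}{2\abs{x}}\Big)^4\delta\bigg).
\]
\end{theorem}

Outermost means that no other closed minimal surface is homologous to $\partial M$, so that no part of $\partial M$ is hidden from infinity by another horizon.

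The Hawking mass of a closed surface $\Sigma$ with mean curvature $\HH$ is
\begin{equation}\label{eq:hawking}
 \ma_H(\Sigma)=\frac{\rho}{32\pi}\Big(16\pi-\int_\Sigma\HH^2\dif\sigma\Big),\qquad\text{where }\abs{\Sigma}=4\pi\rho^2 .
\end{equation}
For $\Sigma=N$ it is the left-hand side of \eqref{eq:penrose}, and it does not decrease along the weak IMCF. This part of \cite{HI} does not depend on the decay rate, and we use it just as \cite{BFM} does. The whole difficulty of Theorem~\ref{thm:penrose} lies in the next statement, which \cite[Lemma 7.4]{HI} provides only under the stronger assumptions recalled above.

\begin{theorem}[Asymptotic comparison]\label{thm:comparison}
Let $\tau>1/2$ and let $(M,g)$ be a complete $\CS^1_\tau$-Asymptotically Flat $3$-manifold with nonnegative scalar curvature and closed, possibly empty, boundary. If the level sets $\Sigma_t$ of a proper weak IMCF are connected, then
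\[
 \lim_{t\to+\infty}\ma_H(\Sigma_t)\leq\ma_{\ADM}.
\]
\end{theorem}

In \cite{BFM} this is proved in two stages. The first gives a nonsharp bound for the Hawking mass. It rests on an asymptotic expansion of harmonic functions, with integral estimates for their Hessian, and on the monotonicity formula of Agostiniani, Mazzieri and Oronzio \cite{AMO}. In the second stage, this bound shows that suitable level sets are nearly umbilical, and the theorem of De Lellis and M\"uller \cite{DLM} allows one to complete the computation of \cite{HI}. Another route, due to Benatti and Fogagnolo \cite{BF}, reaches the mass of Mazurowski and Yao \cite{MY} and applies even to $\CS^0_\tau$-decay. It goes through $p$-harmonic functions and the convergence of the associated $p$-Hawking masses as $p\to1$.

Our proof has a single stage and involves no equation other than the flow. As in \cite[Lemma 7.4]{HI}, we expand $\int\HH^2$ around the flat metric. There and in \cite{BFM}, the Euclidean Willmore deficit $D=\int\HH_\delta^2\dif\sigma_\delta-16\pi\geq0$ is then discarded. We keep it. On suitable level sets the expansion gives
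\[
 \ma_H(\Sigma)+\frac{\rho D}{32\pi}\leq\ma_{\ADM}+\kst\rho^{1-\tau}\Big(\int_\Sigma\big\lvert\HH_\delta^2-4\rho^{-2}\big\rvert\dif\sigma_\delta+\norm{\hc}_{L^2(\Sigma)}\Big)+\kst\rho^{1-2\tau},
\]
where $\hc$ is the traceless second fundamental form. Two observations deal with the bracket.
\begin{enumerate}
 \item Its first term is at most $\kst(\sqrt D+\rho^{-\tau})$, by Lemma~\ref{lem:willmore}. It is therefore absorbed by $\rho D$, at the cost of $\kst\rho^{1-2\tau}$.
 \item The derivative of the Hawking mass controls $\rho\norm{\hc}_{L^2}^2$, and the trivial bound $\ma_H\leq\rho/2$ prevents this derivative from always exceeding the mass. At suitable times the second term is therefore absorbed by $\ma_H$, and no a priori bound is needed.
\end{enumerate}

Lemma~\ref{lem:willmore} is an elementary $L^1$ substitute for the estimate of \cite{DLM}. It starts from the nonnegative term in Simon's monotonicity identity \cite{Sim}, which Lamm and Sch\"atzle \cite{LS} already used to study nearly umbilical surfaces. Selecting times by means of the monotonicity formula is an idea of \cite{HI}, also used in \cite{BFM}. For surfaces that are nearly round in a pointwise sense, the limit of the Hawking mass was computed by Shi, Wang and Wu \cite{SWW}.

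\subsection*{Perspectives}
The identity between the $\ADM$ mass and Huisken's isoperimetric mass \cite[Theorem 1.4]{BFM} is deduced in that paper from the bound in Theorem~\ref{thm:comparison}, together with \cite{JL} and \cite{FST}. It thus benefits from the same shortcut. The Penrose Inequality for the isoperimetric mass \cite[Theorem 1.3]{BFM} is a separate statement, which we neither use nor reprove. Our argument also covers a borderline decay at the exponent $1/2$ (Remark~\ref{rem:endpoint}). It would be interesting to adapt it to the setting of \cite{BF}.

\subsection*{Outline of the paper}
In Section~\ref{sec:flow} we state the results of \cite{HI} that we need, and we prove two simple facts about the level sets of the flow. Section~\ref{sec:surface} compares the Hawking mass of a single surface with the flux in \eqref{eq:adm}. Theorems~\ref{thm:penrose} and~\ref{thm:comparison} are proved in Section~\ref{sec:proof}.

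\section{The weak IMCF on Asymptotically Flat manifolds}\label{sec:flow}
In this section $(M,g)$ is as in Theorem~\ref{thm:comparison}. Quantities marked with $\delta$, and the dot product, refer to the flat metric. Repeated indices are summed, normals point towards infinity, and $\kst$ is a positive constant that may change from line to line.

\subsection{The mass as a flux}
\begin{definition}\label{def:af}
A Riemannian $3$-manifold $(M,g)$ is \emph{$\CS^1_\tau$-Asymptotically Flat} if the complement of a compact set has a chart $x$ onto the exterior of a ball of $\R^3$, in which $\eta=g-\delta$ satisfies
\[
 \abs{\eta}+\abs{x}\abs{\partial\eta}=O(\abs{x}^{-\tau})\qquad\text{as }\abs{x}\to+\infty .
\]
\end{definition}

The Christoffel symbols are then $O(\abs{x}^{-1-\tau})$. Hence the unit normal $\nu=\nabla\abs{x}/\abs{\nabla\abs{x}}$ to the coordinate spheres satisfies
\begin{equation}\label{eq:spheres}
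 \dive\nu=\frac{2}{\abs{x}}+O(\abs{x}^{-1-\tau}),\qquad\text{while}\qquad\abs{\nabla\abs{x}}=1+O(\abs{x}^{-\tau}).
\end{equation}
For a closed surface $\Sigma$ in the chart, with Euclidean unit normal $n$, we set
\[
 \Phi(\Sigma)=\frac{1}{16\pi}\int_\Sigma U\cdot n\dif\sigma_\delta,\qquad U^i=\partial_j\eta_{ij}-\partial_i\eta_{jj}.
\]
The following lemma is the usual argument for the existence of the mass \cite{Bar,Chr}.

\begin{lemma}\label{lem:flux}
Let $r$ be large and let $\Sigma$ be the $\CS^1$-boundary of a bounded open set containing $M\smallsetminus\{\abs{x}\geq r\}$. Then
\[
 \Phi(\Sigma)\leq\ma_{\ADM}+\kst r^{1-2\tau}+\kst r^{-1-2\tau}\abs{\Sigma}.
\]
\end{lemma}
\begin{proof}
Let $V^i=g^{jk}\Gamma^i_{jk}-g^{ij}\Gamma^k_{kj}$. Then $V=U+O(\abs{\eta}\abs{\partial\eta})$, and the scalar curvature equals $\partial_iV^i+O(\abs{\partial\eta}^2)$. Thus $\partial_iV^i\geq-\kst\abs{x}^{-2-2\tau}$. The Euclidean Divergence Theorem, applied between $\Sigma$ and a large sphere $\{\abs{x}=L\}$, gives
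\[
 \Phi(\Sigma)\leq\Phi(\{\abs{x}=L\})+\kst L^{1-2\tau}+\kst r^{-1-2\tau}\abs{\Sigma}+\kst\int_{\{\abs{x}\geq r\}}\abs{x}^{-2-2\tau}\dif x .
\]
Since $\tau>1/2$, it remains to let $L\to+\infty$.
\end{proof}

\subsection{Huisken--Ilmanen's theory}
We say that a surface is of class $\CS^1\cap W^{2,2}$ if it is locally the graph of a function in this class. Its second fundamental form $\h$ is then defined almost everywhere and is square integrable.

\begin{definition}
Let $\Omega\supseteq\partial M$ be a compact set whose topological boundary is a surface of class $\CS^1\cap W^{2,2}$. A \emph{proper weak IMCF} starting at $\Omega$ is a locally Lipschitz function $w:M\to[0,+\infty)$ that vanishes on $\Omega$, tends to $+\infty$ at infinity, and satisfies
\begin{equation}\label{eq:weak}
 \int_K\abs{\nabla w}+w\abs{\nabla w}\leq\int_K\abs{\nabla u}+u\abs{\nabla w}
\end{equation}
whenever $u$ is locally Lipschitz and agrees with $w$ outside a compact set $K\subset M\smallsetminus\Omega$. Its \emph{level sets} are the surfaces $\Sigma_t=\partial\{w<t\}$, $t>0$. We define $\rho(t)$ by $\abs{\Sigma_t}=4\pi\rho(t)^2$.
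\end{definition}

We quote two statements from \cite{HI}. The first collects Theorem 1.3, formula (1.12), Lemma 1.6 and Section 5 of that paper, notably the Geroch Monotonicity Formula 5.8. It involves no asymptotic assumption.

\begin{theorem}[Huisken--Ilmanen]\label{thm:geroch}
Along a proper weak IMCF, $e^{-t/2}\rho(t)$ is constant. For almost every $t$, the surface $\Sigma_t$ is closed, of class $\CS^1\cap W^{2,2}$, and has $\HH\geq0$. If the scalar curvature is nonnegative and the level sets are connected, then for $0<t_1<t_2$
\begin{equation}\label{eq:geroch}
 \ma_H(\Sigma_{t_2})-\ma_H(\Sigma_{t_1})\geq\int_{t_1}^{t_2}\frac{\rho(t)}{32\pi}\int_{\Sigma_t}\abs{\hc}^2\dif\sigma\dif t .
\end{equation}
\end{theorem}

We call $(M,g)$ an \emph{exterior region} if $\partial M$ is minimal and $M$ contains no other closed minimal surface, even immersed. The second statement is \cite[Lemma 4.1]{HI}, followed by \cite[Section 6]{HI} and step 2 of the proof of the Main Theorem in \cite[Section 8]{HI}.

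\begin{theorem}[Huisken--Ilmanen]\label{thm:horizon}
Let $(M,g)$ be as in Theorem~\ref{thm:comparison}, with minimal boundary.
\begin{enumerate}
 \item Remove from $M$ the closure of the union of all closed immersed minimal surfaces. The metric completion $M'$ of the unbounded component of what remains is an exterior region. It is diffeomorphic to $\R^3$ with finitely many disjoint balls removed.
 \item If $M$ is an exterior region and $N$ is a component of $\partial M$, there is a proper weak IMCF with connected level sets such that
 \[
  \sqrt{\frac{\abs{N}}{16\pi}}\leq\lim_{t\to+\infty}\ma_H(\Sigma_t).
 \]
 If equality holds, then $\partial M=N$ and $(M,g)$ is the spatial Schwarzschild manifold of mass $\sqrt{\abs{N}/16\pi}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs of these facts in \cite{HI} use asymptotic flatness only through \eqref{eq:spheres}, as we now recall. In (1), the mean-convex coordinate spheres confine all closed minimal surfaces to a compact set. In (2), one fills the boundary spheres with balls and starts the flow at $N$. A proper solution exists by \cite[Theorem 3.1]{HI}, because $\log\abs{x}$ is a subsolution near infinity. Its level sets are connected by (1) and \cite[Lemma 4.2]{HI}. When the flow is about to enter another ball, it is restarted from a minimising hull that encloses the ball. This happens finitely many times and does not decrease the Hawking mass. The flow in (2) is the one that follows the last restart.

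In the equality case the Hawking mass is constant throughout, and the rest of the argument is local. The evolving surfaces have constant mean curvature, so a jump would create a new closed minimal surface. The flow is therefore a smooth foliation of $M$ by umbilical spheres, the scalar curvature vanishes, and the evolution equations integrate to the Schwarzschild metric.
\end{remark}

\subsection{Position and shape of the level sets}
We first check that $\Sigma_t$ stays at a distance of order $\rho(t)$ from the origin. This is the comparison principle of \cite[Theorem 2.2]{HI} for a radial barrier (see also \cite[Appendix B]{BFM}). We include the short argument.

\begin{lemma}\label{lem:position}
A proper weak IMCF satisfies $w\leq2\log\abs{x}+\kst$ outside a compact set. Consequently, $\{w<t\}$ contains $M\smallsetminus\{\abs{x}\geq\rho(t)/\kst\}$ for all large $t$.
\end{lemma}
\begin{proof}
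Given large radii $r_0<r_1$, consider on $A=\{r_0\leq\abs{x}\leq2r_1\}$ the function
\[
 v=2\log\abs{x}-2\abs{x}^{-1/2}+c+L(\abs{x}-r_1)_+^2 .
\]
Choose $c$, independent of $r_1$, and then $L\geq0$, so that $v\geq w$ on $\partial A$. The radial derivative of $v$ is at least $2\abs{x}^{-1}+\abs{x}^{-3/2}$. By \eqref{eq:spheres} and $\tau>1/2$, we can fix $r_0$ so large that $0<\dive\nu<\abs{\nabla v}$ on $A$.

Suppose that $a=\max_A(w-v)>0$. Take $s\in(0,a)$ so small that $(1+s)\dive\nu<\abs{\nabla v}$ on $A$, and let $f=(w-v-a+s)_+$. Then $0\leq f\leq s$, $f\not\equiv0$, and $f$ is supported in the interior of $A$. With $u=w-f$, inequality \eqref{eq:weak} reads
\[
 \int_{\{f>0\}}(1+f)\abs{\nabla w}\leq\int_{\{f>0\}}\abs{\nabla v}.
\]
On $\{f>0\}$ we have $\abs{\nabla w}\geq\langle\nabla w,\nu\rangle=\abs{\nabla v}+\langle\nabla f,\nu\rangle$. Hence
\[
 \int_Af\abs{\nabla v}\leq-\int_A(1+f)\langle\nabla f,\nu\rangle=\int_Af\Big(1+\frac f2\Big)\dive\nu ,
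\]
which contradicts the choice of $s$. Thus $w\leq2\log\abs{x}+c$ for $r_0\leq\abs{x}\leq r_1$, and $r_1$ is arbitrary. The last assertion follows because $\rho(t)$ is a constant multiple of $e^{t/2}$.
\end{proof}

Next we select the times at which the comparison will be made.

\begin{lemma}\label{lem:times}
Consider a proper weak IMCF with connected level sets. Set $\mu(t)=\ma_H(\Sigma_t)$ and $b=1+\abs{\mu(1)}$, so that $\mu(t)+b\geq1$ for $t\geq1$. There are arbitrarily large $t$ such that $\Sigma_t$ is of class $\CS^1\cap W^{2,2}$, has $\HH\geq0$, and satisfies
\begin{equation}\label{eq:times}
 \frac{\rho(t)}{32\pi}\int_{\Sigma_t}\abs{\hc}^2\dif\sigma\leq\mu(t)+b,\qquad\int_{\Sigma_t}\abs{\h}^2\dif\sigma\leq17\pi .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the first inequality fails for almost every $t\geq T\geq1$. Then \eqref{eq:geroch} gives
\[
 \mu(t)+b\geq1+\int_T^t(\mu(s)+b)\dif s\qquad\text{for }t\geq T,
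\]
whence $\mu(t)+b\geq e^{t-T}$. This is impossible, since $\mu(t)\leq\rho(t)/2=\kst e^{t/2}$. So the first inequality holds on a set of positive measure in every half-line $[T,+\infty)$. At such times, \eqref{eq:hawking} yields
\[
 \int_{\Sigma_t}\abs{\h}^2\dif\sigma\leq\int_{\Sigma_t}\abs{\hc}^2+\HH^2\dif\sigma\leq16\pi+\frac{32\pi b}{\rho(t)},
\]
which is less than $17\pi$ for large $t$. The other properties hold for almost every $t$ by Theorem~\ref{thm:geroch}.
\end{proof}

\section{The Hawking mass of a surface in an almost flat metric}\label{sec:surface}
This section concerns a single closed embedded surface $\Sigma\subset\R^3$ of class $\CS^1\cap W^{2,2}$. Neither the flow nor the scalar curvature plays any role. The only tool is the first variation formula
\begin{equation}\label{eq:first}
 \int_\Sigma\dive_\Sigma X\dif\sigma_\delta=\int_\Sigma\HH_\delta\,X\cdot n\dif\sigma_\delta ,\qquad X\in W^{1,2}(\Sigma;\R^3),
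\end{equation}
where $\dive_\Sigma$ is the Euclidean tangential divergence.

\subsection{The Willmore deficit controls the oscillation of the mean curvature}
In this subsection everything is Euclidean, and we omit the subscript $\delta$.

\begin{lemma}\label{lem:willmore}
Let $D=\int_\Sigma\HH^2\dif\sigma-16\pi$ and $\kappa=\abs{\Sigma}^{-1/2}\norm{\HH}_{L^2(\Sigma)}$. Then $D\geq0$ and
\[
 \int_\Sigma\abs{\HH^2-\kappa^2}\dif\sigma\leq8\sqrt D\,\norm{\HH}_{L^2(\Sigma)} .
\]
\end{lemma}
\begin{proof}
We begin with Simon's computation \cite{Sim}. For $y\in\Sigma$ and $s>0$, the vector field $X(x)=(x-y)/(\abs{x-y}^2+s^2)$ satisfies
\[
 \dive_\Sigma X=2(X\cdot n)^2+\frac{2s^2}{(\abs{x-y}^2+s^2)^2}.
\]
Expanding the square and using \eqref{eq:first}, we find
\[
 \int_\Sigma(\HH-4X\cdot n)^2\dif\sigma=\int_\Sigma\HH^2\dif\sigma-16\int_\Sigma\frac{s^2}{(\abs{x-y}^2+s^2)^2}\dif\sigma(x).
\]
As $s\to0$, the last integral tends to $\pi$, its value on the tangent plane at $y$. By Fatou's Lemma, for every $y\in\Sigma$,
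\begin{equation}\label{eq:simon}
 \norm{E_y}_{L^2(\Sigma)}^2\leq D,\qquad\text{where}\quad E_y(x)=\HH(x)-4\,\frac{(x-y)\cdot n(x)}{\abs{x-y}^2}.
\end{equation}
In particular $D\geq0$.

We now average over $y$. Translate $\Sigma$ so that $\int_\Sigma y\dif\sigma(y)=0$, and define $\ell>0$ by $\int_\Sigma\abs{y}^2\dif\sigma(y)=\ell^2\abs{\Sigma}$. Then
\[
 (\abs{x}^2+\ell^2)\,\HH(x)=4\,x\cdot n(x)+\frac{1}{\abs{\Sigma}}\int_\Sigma\abs{x-y}^2E_y(x)\dif\sigma(y).
\]
Since $2\ell\abs{x}\leq\abs{x}^2+\ell^2$ and $\abs{x-y}^2\leq(\abs{x}^2+\ell^2)(1+\abs{y}^2/\ell^2)$, it follows that
\[
 \abs{\HH(x)}\leq\frac2\ell+E(x),\qquad\text{where}\quad E(x)=\frac1{\abs{\Sigma}}\int_\Sigma\Big(1+\frac{\abs{y}^2}{\ell^2}\Big)\abs{E_y(x)}\dif\sigma(y).
\]
By \eqref{eq:simon} and Minkowski's integral inequality, $\norm{E}_{L^2(\Sigma)}\leq2\sqrt D$. Moreover, \eqref{eq:first} with $X=x$ and the Cauchy--Schwarz inequality give $2\abs{\Sigma}\leq\kappa\ell\abs{\Sigma}$. Hence $\abs{\HH}\leq\kappa+E$.

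This one-sided bound suffices, because $\HH^2-\kappa^2$ has zero mean:
\[
 \int_\Sigma\abs{\HH^2-\kappa^2}\dif\sigma=2\int_{\{\abs{\HH}>\kappa\}}(\abs{\HH}-\kappa)(\abs{\HH}+\kappa)\dif\sigma\leq4\int_\Sigma E\abs{\HH}\dif\sigma\leq8\sqrt D\,\norm{\HH}_{L^2(\Sigma)}.\qedhere
\]
\end{proof}

\subsection{Comparison with the flux}
Let now $g=\delta+\eta$ be a smooth metric near $\Sigma$. Unmarked quantities again refer to $g$, and $\abs{\Sigma}=4\pi\rho^2$.

\begin{proposition}\label{prop:surface}
There are universal constants $\eps_0,\kst>0$ with the following property. If $\abs{\eta}+\rho\abs{\partial\eta}\leq\eps\leq\eps_0$ on $\Sigma$, $\HH\geq0$ and $\int_\Sigma\abs{\h}^2\dif\sigma\leq17\pi$, then
\[
 \ma_H(\Sigma)\leq\Phi(\Sigma)+\kst\rho\,\eps\big(\eps+\norm{\hc}_{L^2(\Sigma)}\big).
\]
\end{proposition}
\begin{proof}
The hypotheses are scale invariant and both sides scale as lengths, so we assume $\rho=1$. At a point of $\Sigma$ we use a constant Euclidean orthonormal frame $e_1,e_2,n$, with indices $a,b\in\{1,2\}$. We write, for instance, $\partial_a\eta_{bn}=(\partial_{e_a}\eta)(e_b,n)$. Set $q=1+\abs{\h^\delta}$ and $D=\int_\Sigma\HH_\delta^2\dif\sigma_\delta-16\pi$.

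\smallskip
\emph{Step 1: expansion of the Hawking mass.} The two second fundamental forms are related by
\[
 \h_{ab}=(g^{ij}n_in_j)^{-1/2}\big(\h^\delta_{ab}-\Gamma^k_{ab}n_k\big).
\]
Here $g^{ij}n_in_j=1-\eta_{nn}+O(\eps^2)$ and $2\Gamma^k_{ab}n_k=\partial_a\eta_{bn}+\partial_b\eta_{an}-\partial_n\eta_{ab}+O(\eps^2)$. For small $\eps_0$ this gives $q\leq\kst(1+\abs{\h})$, and therefore
\begin{equation}\label{eq:rough}
 \abs{\HH-\HH_\delta}+\abs{\hc-\hc^\delta}\leq\kst\eps q,\qquad\int_\Sigma q^2\dif\sigma_\delta\leq\kst .
\end{equation}
The induced metric has inverse $\delta_{ab}-\eta_{ab}+O(\eps^2)$. Taking the trace of $\h$, we obtain
\begin{align*}
 2(\HH-\HH_\delta)&=\HH_\delta\eta_{nn}-2\eta_{ab}\h^\delta_{ab}-2\partial_a\eta_{an}+\partial_n\eta_{aa}+O(\eps^2q)\\
 &=-F-\eta_{ab}\h^\delta_{ab}+O(\eps^2q),
\end{align*}
where
\[
 F=\big(\partial_a\eta_{an}-\partial_n\eta_{aa}\big)+\big(\partial_a\eta_{an}+\eta_{ab}\h^\delta_{ab}-\HH_\delta\eta_{nn}\big).
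\]
The first bracket in $F$ is $U\cdot n$. The second is $\dive_\Sigma Z-\HH_\delta Z\cdot n$ for the field $Z^i=\eta_{ij}n_j$, so it has zero integral by \eqref{eq:first}. Thus
\begin{equation}\label{eq:F}
 \int_\Sigma F\dif\sigma_\delta=16\pi\Phi(\Sigma),\qquad\abs{F}\leq\kst\eps q .
\end{equation}
Since $\mathrm{d}\sigma=(1+\frac12\eta_{aa}+O(\eps^2))\dif\sigma_\delta$, we get
\[
 \HH^2\dif\sigma=\big(\HH_\delta^2-\HH_\delta F-\HH_\delta\eta_{ab}\hc^\delta_{ab}+O(\eps^2q^2)\big)\dif\sigma_\delta .
\]
We integrate, and use \eqref{eq:hawking}, \eqref{eq:rough} and \eqref{eq:F}. The result is
\begin{equation}\label{eq:identity}
 32\pi\big(\ma_H(\Sigma)-\Phi(\Sigma)\big)+D=\int_\Sigma(\HH_\delta-2)F+\HH_\delta\eta_{ab}\hc^\delta_{ab}\dif\sigma_\delta+O(\eps^2).
\end{equation}

\smallskip
\emph{Step 2: absorption of the error.} As $\HH\geq0$, \eqref{eq:rough} gives $\abs{\HH_\delta}-\HH_\delta\leq\kst\eps q$. Hence
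\[
 \abs{\HH_\delta-2}\,(\abs{\HH_\delta}+2)\leq\abs{\HH_\delta^2-4}+\kst\eps q^2 .
\]
Also $\abs{F}\leq\kst\eps(\abs{\HH_\delta}+2+\abs{\hc^\delta})$ and $\abs{\hc^\delta}\leq\kst(\abs{\hc}+\eps q)$. The integrand in \eqref{eq:identity} is thus at most
\[
 \kst\eps\big(\abs{\HH_\delta^2-4}+q\abs{\hc}+\eps q^2\big).
\]
Next, $\abs{\Sigma}_\delta=4\pi+O(\eps)$, and $D\leq\kst$ by \eqref{eq:rough}. With $\kappa$ as in Lemma~\ref{lem:willmore}, that lemma yields
\[
 \int_\Sigma\abs{\HH_\delta^2-4}\dif\sigma_\delta\leq\int_\Sigma\abs{\HH_\delta^2-\kappa^2}\dif\sigma_\delta+\big\lvert16\pi+D-4\abs{\Sigma}_\delta\big\rvert\leq\kst(\sqrt D+\eps).
\]
Inserting these bounds in \eqref{eq:identity} and applying the Cauchy--Schwarz inequality to $q\abs{\hc}$, we arrive at
\[
 32\pi\big(\ma_H(\Sigma)-\Phi(\Sigma)\big)+D\leq\kst\eps\big(\sqrt D+\norm{\hc}_{L^2(\Sigma)}+\eps\big).
\]
Since $\kst\eps\sqrt D\leq D+\kst^2\eps^2$, the deficit $D$ cancels and the proposition follows.
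\end{proof}

\section{Proof of the Riemannian Penrose Inequality}\label{sec:proof}
It only remains to apply Proposition~\ref{prop:surface} at the times provided by Lemma~\ref{lem:times}.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We may assume that $\ma_{\ADM}<+\infty$. Let $t$ be one of the large times in Lemma~\ref{lem:times}, and write $\rho=\rho(t)$, $\mu=\mu(t)$. By Lemma~\ref{lem:position}, $\Sigma_t$ encloses the coordinate sphere of radius $\rho/\kst$, with $\kst$ independent of $t$. Hence $\abs{\eta}+\rho\abs{\partial\eta}\leq\kst\rho^{-\tau}$ on $\Sigma_t$, and Lemma~\ref{lem:flux} gives $\Phi(\Sigma_t)\leq\ma_{\ADM}+\kst\rho^{1-2\tau}$. Proposition~\ref{prop:surface} with $\eps=\kst\rho^{-\tau}$ and \eqref{eq:times} now imply
\[
 \mu\leq\ma_{\ADM}+\kst\rho^{1-2\tau}+\kst\rho^{\frac12-\tau}\sqrt{\mu+b}.
\]
Since $\mu+b\geq1$ and $\rho\geq1$, we deduce that
\[
 \big(1-\kst\rho^{\frac12-\tau}\big)(\mu+b)\leq\ma_{\ADM}+b .
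\]
Let $t\to+\infty$ along these times. As $\tau>1/2$ and $\mu$ is nondecreasing, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penrose}]
Let $M'$ be the exterior region given by Theorem~\ref{thm:horizon}(1). It has the same end as $M$, and hence the same mass. Because $\partial M$ is outermost, $N$ is a component of $\partial M'$. Applying Theorem~\ref{thm:horizon}(2) and Theorem~\ref{thm:comparison} in $M'$, we obtain
\[
 \sqrt{\frac{\abs{N}}{16\pi}}\leq\lim_{t\to+\infty}\ma_H(\Sigma_t)\leq\ma_{\ADM},
\]
which is \eqref{eq:penrose}.

If equality holds in \eqref{eq:penrose}, it holds in the first inequality above. By Theorem~\ref{thm:horizon}(2), $\partial M'=N$ and $M'$ is the Schwarzschild manifold of mass $\ma_{\ADM}$. Then $M'$ is open and closed in $M$, so $M'=M$. Conversely, the horizon of the Schwarzschild manifold of mass $\ma_{\ADM}$ has area $16\pi\ma_{\ADM}^2$.
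\end{proof}

\begin{remark}[Empty boundary]
The Positive Mass Theorem under the same decay follows as in \cite[Section 8]{HI}. If $\partial M'\neq\varnothing$, then $\ma_{\ADM}>0$ by Theorem~\ref{thm:penrose} applied to $M'$. Otherwise $M=M'$, and \cite[Lemma 8.1]{HI} provides a flow issuing from any point, with connected level sets of nonnegative Hawking mass. Theorem~\ref{thm:comparison} gives $\ma_{\ADM}\geq0$. If $\ma_{\ADM}=0$, the Hawking mass vanishes along this flow, and the rigidity argument of \cite[Section 8]{HI} shows that $(M,g)$ is flat $\R^3$.
\end{remark}

\begin{remark}[Borderline decay]\label{rem:endpoint}
Theorems~\ref{thm:penrose} and~\ref{thm:comparison} remain true, with $\ma_{\ADM}$ computed in the given chart, if we only assume that
\[
 \abs{\eta}+\abs{x}\abs{\partial\eta}=o(\abs{x}^{-1/2})\qquad\text{and}\qquad\partial\eta\in L^2 .
\]
Indeed, the errors in \eqref{eq:spheres} become $o(\abs{x}^{-3/2})$ and $o(\abs{x}^{-1/2})$, which is enough for Lemma~\ref{lem:position}. The proof of Lemma~\ref{lem:flux} gives $\Phi(\Sigma_t)\leq\ma_{\ADM}+o(1)$. Finally, Proposition~\ref{prop:surface} applies with $\eps=o(\rho^{-1/2})$.
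\end{remark}

\end{document}
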